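\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Util}{\mathsf{Util}}
\newcommand{\Uopt}{U^\star}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}

\title{Paying a Learning Agent First:\\ A Short Proof that Free-Fall Contracts are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who offers linear contracts to a mean-based learning agent can do no
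better than a \emph{free-fall} contract, which keeps one contract in place for a
while and then stops paying. Guruganesh et al.\ (2024) proved this by repeatedly
rewriting trajectories of play, after a reduction from discrete to continuous time.

We give a proof that consists of one inequality and one change of variable. It shows
that an optimal contract first hands the agent the entire reward and then pays
nothing, and it gives the switching time by an explicit rule. The same calculation
works in discrete time, against every mean-based agent. A second short argument
covers dynamic rescalings of an arbitrary contract, as well as arbitrary contracts in
success/failure settings.
\end{abstract}

\section{Introduction}

\paragraph{Repeated contracts and learning.}
A principal (she) hires an agent (he) for many rounds. In each round he takes a
costly hidden action, and she pays him according to its random outcome. Under a
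\emph{linear} contract, the payment is a share $\alpha$ of her reward. The agent is a
\emph{mean-based} learner~\cite{BMSW}: he rarely picks an action whose cumulative
payoff is far from the best. Past payments therefore keep him working after they
have stopped. The main theorem of Guruganesh et al.~\cite{G} says that the best way
to use this inertia is a \emph{free-fall} contract, in which one fixed contract is
followed by the zero contract.

\paragraph{Why payments should come first.}
Think of a share $\alpha$ as dividing a round into a \emph{paid} fraction $\alpha$, in
which the agent keeps the whole reward, and an \emph{unpaid} fraction $1-\alpha$, in
which the principal does. She earns only at unpaid moments. What she earns at such a
moment increases with the proportion of the past that was paid. Moving all paid time
to the beginning can only raise this proportion, at every unpaid moment
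simultaneously. The result is a free-fall contract. Our proof is this observation,
written as an integral.

\subsection{Prior Work and Our Contribution}

\paragraph{What is known.}
The model and the free-fall theorems are due to~\cite{G}, and we follow the numbering
of its January 2024 arXiv version. That paper first passes to continuous time,
adapting a reduction of Deng, Schneider and Sivan~\cite{DSS}. It then proves its main
result (Theorem~3.1 there) through five lemmas, which merge segments of play, resolve
ties, make the sequence of actions decreasing, and remove later payments one segment
at a time. The optimum is found by trying all pairs of breakpoints. Four further
lemmas give a second proof, which extends to rescalings of any fixed contract
(Theorem~4.1 there). These are the only earlier proofs we know of.

\paragraph{Our contribution.}
We compare an arbitrary trajectory directly with one explicit free-fall trajectory.
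The comparison needs no induction, no normal form and no treatment of ties. Since it
tolerates small errors, it also makes the reduction to continuous time unnecessary.
All proofs are self-contained.

The conclusion for linear contracts is also somewhat stronger. The initial share can
always be taken to be $1$. Moreover, the upper bound on revenue holds against
\emph{every} mean-based agent. In~\cite{G} it holds against a specially constructed
agent and, under bandit feedback, does not cover randomized adaptive principals.

\paragraph{More related work.}
The idea closest to ours appears in the work of Overman~\cite{Overman} on planning
against replicator dynamics. In his $2\times2$ ``train-then-harvest'' game, it is
optimal to put all training before all harvesting, and he proves more general
ordering results for learners with two actions. Our argument reads the linear
contract problem as a game of this kind, with any number of agent actions and with
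$\alpha=1$ as the training move. In general games, planning against a learner is
computationally hard~\cite{ADR,SV}.

The tools in our second argument have classical sources. Lemma~\ref{lem:threshold}
is a two-action case of the fact that continuous-time fictitious play has no regret
(see, e.g.,~\cite{VZ}), and is a relative of Riesz's rising sun lemma~\cite{Riesz}.
A weighted sum of the functions in its proof is the potential that~\cite{G} uses to
study unknown horizons. The agent in Appendix~\ref{app} is a one-dimensional version
of follow the perturbed leader~\cite{Hannan,KV}, with the usual importance-weighted
estimates~\cite{ACFS} under bandit feedback.

\subsection{Illustrative Example}

We borrow the running example of~\cite{G}. Three actions have costs
$0,\frac16,\frac12$ and expected rewards $0,\frac12,1$. The agent moves up to action
$2$ at share $\frac13$ and to action $3$ at share $\frac23$. Let time run from $0$ to
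$1$. Under the optimal static share $\frac13$, two thirds of the time is unpaid and
yields reward $\frac12$, so the revenue is $\frac13$.

Now move the paid third to the beginning. The average share at a time $t>\frac13$ is
$\frac1{3t}$. The agent thus plays action $3$ until $t=\frac12$ and action $2$
afterwards, and the revenue rises to
$\frac16\cdot1+\frac12\cdot\frac12=\frac5{12}$. This is the optimal value, which
\cite{G} reaches by offering $\frac23$ for half of the time.

\subsection{Summary of Results and Roadmap}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:linear} proves the main
theorem.

\begin{theorem*}[See Theorems~\ref{thm:linear} and~\ref{thm:discrete}]
Against a mean-based agent, an optimal dynamic linear contract offers the share $1$
for an efficiently computable fraction of the rounds, and the share $0$ afterwards.
\end{theorem*}

\noindent Section~\ref{sec:scaled} widens the set of contracts available to the
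principal.

\begin{theorem*}[See Theorems~\ref{thm:scaled} and~\ref{thm:scaled-discrete} and
Corollary~\ref{cor}]
A free-fall contract is optimal among the dynamic rescalings of any fixed contract.
The linear free-fall contract above remains optimal if shares may exceed $1$, and in
success/failure settings it is optimal among all dynamic contracts.
\end{theorem*}

\noindent We do not revisit the results of~\cite{G} on welfare and on unknown
horizons, or its example showing that free-fall can be suboptimal for general
contracts.

\section{Model}\label{sec:model}

The model is that of~\cite{G}, in slightly different notation.

\medskip\noindent{\bf Single-shot contract setting.}
There are $n\ge2$ actions, with costs $0=c_1<\dots<c_n$. Action $a$ draws one of $m$
outcomes from a distribution $F_a$. Outcome $o$ gives the principal a reward
$r_o\ge0$, where $r_1=0$. The expected rewards of the actions satisfy
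$0=R_1<\dots<R_n$, and we put $\Delta_i=R_i-R_{i-1}$. A \emph{contract} is a payment
vector $\bq\in\mathbb{R}^m_{\ge0}$. The expected utilities of the agent and the
principal are
\[
u_A(\bq,a)=\E_{o\sim F_a}[q_o]-c_a,\qquad u_P(\bq,a)=R_a-\E_{o\sim F_a}[q_o].
\]
A \emph{best response} to $\bq$ is any maximizer of $u_A(\bq,\cdot)$. The case $m=2$
is the \emph{success/failure} setting.

\medskip\noindent{\bf Linear contracts.}
The linear contract with share $\alpha\in[0,1]$ is $\alpha\br$, and we denote it by
$\alpha$. With the \emph{breakpoints} $b_i=(c_i-c_{i-1})/\Delta_i$, we have
\begin{equation}\label{eq:step}
u_A(\alpha,i)-u_A(\alpha,i-1)=\Delta_i(\alpha-b_i)\qquad(2\le i\le n).
\end{equation}
As is standard~\cite{DRT,G}, we keep only those actions that are the unique best
response to some nonnegative multiple of $\br$. By~\eqref{eq:step}, this means that
$0<b_2<\dots<b_n$. Setting $b_1=0$ and $b_{n+1}=\infty$, action $i$ is a best
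response to $\alpha$ exactly when $b_i\le\alpha\le b_{i+1}$. The largest reward of a
best response to $x$ is the nondecreasing step function
\[
\rho(x)=\max\{R_i: b_i\le x\}.
\]

\subsection{Repeated Contracts in Discrete Time}

In each round $\ell=0,\dots,T-1$, the principal picks a contract $\bq^\ell$ and the
agent simultaneously picks an action $a^\ell$. Both know the setting and $T$, and
payments are bounded by a constant. The principal may randomize and adapt to the
past. Her expected \emph{revenue} is $\E\sum_\ell u_P(\bq^\ell,a^\ell)$. After each
round the agent sees either the expected payoffs of all actions (\emph{full
feedback}) or only his realized payoff (\emph{bandit feedback}). Let
$\sigma_i^\ell=\sum_{s<\ell}u_A(\bq^s,i)$.

\begin{definition}[\cite{BMSW,G}]
An agent is \emph{mean-based} if there is $\gamma=\gamma(T)=o(1)$ such that he picks
$i$ in round $\ell$ with probability at most $\gamma$ whenever
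$\sigma_i^\ell<\sigma_{i'}^\ell-\gamma T$ for some $i'$. Under bandit feedback, one
asks only that for all $i,i',\ell$, the probability that this inequality holds and
$i$ is picked is at most $\gamma$.
\end{definition}

Call round $\ell$ \emph{bad} if
$\sigma^\ell_{a^\ell}<\max_i\sigma_i^\ell-\gamma T$. Under either kind of feedback,
each round is bad with probability at most $n^2\gamma$. A dynamic contract is
\emph{optimal} if it maximizes, up to $o(T)$, the expected revenue against the worst
mean-based agent. It is \emph{free-fall} if it offers one contract up to some round
and the zero contract from then on.

\subsection{Repeated Contracts in Continuous Time}

A \emph{trajectory} divides the time interval $[0,1]$ into finitely many
\emph{segments}, on each of which the contract $\bq(t)$ and the action $a(t)$ are
constant. It is \emph{valid} if the action of each segment is a best response to the
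average contract $\frac1t\int_0^t\bq(s)\,ds$ at every time $t>0$ of the segment,
endpoints included. Its value is
\[
\Util(\pi)=\int_0^1u_P(\bq(t),a(t))\,dt.
\]
(Trajectories in~\cite{G} have arbitrary duration, but rescaling time affects neither
validity nor the average value.) A trajectory is \emph{free-fall} if its contract is
zero after the first segment. For a linear trajectory we write
$A(t)=\int_0^t\alpha(s)\,ds$, so the average contract at time $t$ is $A(t)/t$.

\section{Linear Contracts}\label{sec:linear}

\subsection{Optimality of Free-Fall Contracts}

For $\lambda\in[0,1]$, let $\pi_\lambda$ be the free-fall trajectory that offers the
share $1$ until time $\lambda$ and the share $0$ afterwards, with the agent playing
his highest best response to the average contract $\min\{1,\lambda/t\}$. The
principal earns nothing before time $\lambda$ and keeps the whole reward after it,
so
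\[
\Util(\pi_\lambda)=f(\lambda):=\int_\lambda^1\rho(\lambda/s)\,ds .
\]
Let $\Uopt=\max_{\lambda\in[0,1]}f(\lambda)$, and let $k$ be the highest action with
$b_k\le1$.

\begin{theorem}\label{thm:linear}
Every valid linear trajectory $\pi$ satisfies $\Util(\pi)\le\Util(\pi_\lambda)$ for
$\lambda=A(1)$. The optimal value $\Uopt$ is attained by $\pi_{\lambda^\star}$, where
$\lambda^\star=b_j$ and $j\ge1$ is the least index with
$\sum_{i=j+1}^k\Delta_i/b_i\le R_k$. In particular, an optimal free-fall contract can
be computed from the pairs $(c_i,R_i)$ in $O(n)$ arithmetic operations.
\end{theorem}

\begin{proof}
Let $B(t)=t-A(t)$ be the unpaid time up to $t$. Both $A$ and $B$ are nonnegative and
nondecreasing. Since $A(t)\le\lambda$, the average contract satisfies
\[
\frac{A(t)}{t}=\frac{A(t)}{A(t)+B(t)}\le\frac{\lambda}{\lambda+B(t)} .
\]
The action $a(t)$ is a best response to the left side, and $\rho$ is nondecreasing.
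Substituting $s=\lambda+B(t)$, so that $ds=(1-\alpha(t))\,dt$ and $s$ runs from
$\lambda$ to $1$, we get
\[
\Util(\pi)=\int_0^1R_{a(t)}\,(1-\alpha(t))\,dt
\le\int_0^1\rho\Big(\frac{\lambda}{\lambda+B(t)}\Big)(1-\alpha(t))\,dt
=\int_\lambda^1\rho(\lambda/s)\,ds=\Util(\pi_\lambda).
\]

It remains to maximize $f$. As $\rho$ jumps by $\Delta_i$ at $b_i$,
\begin{equation}\label{eq:f}
f(\lambda)=\sum_{i=2}^k\Delta_i\big(\min\{1,\lambda/b_i\}-\lambda\big).
\end{equation}
This function is concave, and its slope between $b_j$ and $b_{j+1}$ is
$\sum_{i=j+1}^k\Delta_i/b_i-R_k$. It is therefore maximized at the first $b_j$ where
this slope is nonpositive, which happens at $j=k$ at the latest.
\end{proof}

\subsection{Mean-Based Agents in Discrete Time}

The same calculation applies to the $T$-round game, with either kind of feedback.

\begin{theorem}\label{thm:discrete}
Fix any mean-based agent.
\begin{enumerate}
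\item Offering the share $1$ for $\lfloor\lambda^\star T\rfloor$ rounds and the share
$0$ afterwards gives expected revenue $\Uopt T\pm o(T)$.
\item No principal using linear contracts, even an adaptive and randomized one, has
expected revenue above $\Uopt T+o(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1.} Fix $t\in(0,1)$ and consider round $\ell=\lfloor tT\rfloor$ as
$T\to\infty$. If $t<\lambda^\star$, its revenue is eventually $0$. If
$t>\lambda^\star$, then $\sigma^\ell_i/T\to\lambda^\star R_i-tc_i$. For all but
finitely many such $t$, this limit has a unique maximizer $i$, and for large $T$ the
agent plays it unless the round is bad. The expected revenue of the round then tends
to $\rho(\lambda^\star/t)$. By bounded convergence, the average revenue tends to
$f(\lambda^\star)$.

\textbf{Part 2.} Fix a realization of the play and view it as a trajectory, not
necessarily valid, in which round $\ell$ occupies $[\ell/T,(\ell+1)/T)$. Define $A$,
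$B$ and $\lambda=A(1)$ as before, and let $\delta=\gamma/\min_i\Delta_i+b_n/T=o(1)$.
If round $\ell$ is not bad and has action $a\ge2$, then by~\eqref{eq:step},
\[
-\gamma T\le\sigma_a^\ell-\sigma_{a-1}^\ell=T\Delta_a\big(A(\ell/T)-b_a\,\ell/T\big).
\]
Hence $b_{a(t)}\,t\le A(t)+\delta$ throughout every round that is not bad (trivially
so if $a(t)=1$). If in addition $B(t)>\delta$, then
\[
b_{a(t)}\le\frac{A(t)+\delta}{A(t)+B(t)}\le\frac{\lambda+\delta}{\lambda+B(t)} .
\]
Such times exist only if $\lambda+\delta<1$. By the substitution $s=\lambda+B(t)$,
they contribute at most
$\int_{\lambda+\delta}^1\rho((\lambda+\delta)/s)\,ds=f(\lambda+\delta)\le\Uopt$ to the
average revenue. The times with $B(t)\le\delta$ contribute at most $R_n\delta$, and
each bad round contributes at most $R_n/T$. The expected average revenue is thus at
most $\Uopt+R_n(\delta+n^2\gamma)$.
\end{proof}

\section{General Contracts with Single-Dimensional Scaling}\label{sec:scaled}

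Fix a contract $\bp$, and let $P_a=\E_{o\sim F_a}[p_o]$. As in~\cite{G}, we keep only
those actions that are the unique best response to some nonnegative multiple of
$\bp$. Then $0\le P_1<\dots<P_n$, and the breakpoints, now defined by
$b_i=(c_i-c_{i-1})/(P_i-P_{i-1})$, satisfy $0<b_2<\dots<b_n$.

The $\bp$-scaled contracts of~\cite{G} are $\alpha\bp$ with $\alpha\ge0$. We also
allow a flat wage. Call a contract \emph{admissible} if it has the form
$\bq=\alpha\bp+\beta\one\ge0$ with $\alpha\in\mathbb{R}$ and $\beta\ge0$, and call
$\alpha$ its \emph{scalar}. When $m=2$ and $\bp=\br$, every contract is admissible:
take $\beta=q_1$ and $\alpha=(q_2-q_1)/r_2$. An admissible contract pays at least
$\max\{\alpha P_a,0\}$ in expectation under action $a$, and it satisfies
\begin{equation}\label{eq:step-p}
u_A(\bq,i)-u_A(\bq,i-1)=(P_i-P_{i-1})(\alpha-b_i).
\end{equation}
We again write $A(t)=\int_0^t\alpha(s)\,ds$.

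For $2\le j\le h\le n$, let $\pi_{h,j}$ be the free-fall trajectory that offers
$b_h\bp$ until time $b_j/b_h$, with the agent playing $h$, and then offers zero. The
total payment is $b_jP_h$. For $j\le i\le h$, the agent plays actions $i$ or higher
until time $b_j/b_i$. Hence
\begin{equation}\label{eq:hj}
\Util(\pi_{h,j})=R_j+b_j\Big(\sum_{i=j+1}^h\frac{\Delta_i}{b_i}-P_h\Big).
\end{equation}
Let $U$ be the largest of these values and $0$, which is the value of the zero
contract.

\begin{theorem}\label{thm:scaled}
Every valid trajectory $\pi$ of admissible contracts satisfies $\Util(\pi)\le U$.
In particular, a free-fall trajectory is optimal among $\bp$-scaled trajectories.
\end{theorem}

\paragraph{Proof overview.}
While the agent plays actions $i$ or higher, the scalar must average at least $b_i$.
A nonnegative combination of these $n-1$ constraints bounds the revenue by $U$.

\begin{lemma}\label{lem:threshold}
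Every valid trajectory of admissible contracts satisfies
$\int_{\{t:\,a(t)\ge i\}}(\alpha(t)-b_i)\,dt\ge0$ for all $i\ge2$.
\end{lemma}

\begin{proof}
Let $Z(t)=A(t)-b_it$. By validity and~\eqref{eq:step-p}, we have $Z\ge0$ on segments
with action at least $i$, and $Z\le0$ on the others. So $\max\{Z,0\}$ has derivative
$\alpha(t)-b_i$ on the former and is constant on the latter. The integral therefore
equals $\max\{Z(1),0\}$.
\end{proof}

\begin{lemma}\label{lem:weights}
There are $\mu_2,\dots,\mu_n\ge0$ such that for every action $a$ and every admissible
contract $\bq$ with scalar $\alpha$,
\[
u_P(\bq,a)\le U-\sum_{i=2}^a\mu_i(\alpha-b_i).
\]
\end{lemma}

\begin{proof}
If $R_n\le U$, take all $\mu_i=0$. Otherwise let $j\ge2$ be the first action with
$R_j>U$. Put $\mu_i=0$ for $i<j$, $\mu_j=(R_j-U)/b_j$, and $\mu_i=\Delta_i/b_i$ for
$i>j$. Then
\[
R_a\le U+\sum_{i=2}^a\mu_ib_i\qquad\text{and}\qquad 0\le\sum_{i=2}^a\mu_i\le P_a .
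\]
Both statements are trivial for $a<j$. For $a\ge j$, the first is an equality, and the
upper bound in the second is the inequality $\Util(\pi_{a,j})\le U$, rearranged
using~\eqref{eq:hj}. By the second statement, the expected payment is at least
$\max\{\alpha P_a,0\}\ge\alpha\sum_{i=2}^a\mu_i$. Subtract this from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaled}]
Integrate Lemma~\ref{lem:weights} over time and apply Lemma~\ref{lem:threshold}:
\[
\Util(\pi)\le U-\sum_{i=2}^n\mu_i\int_{\{t:\,a(t)\ge i\}}(\alpha(t)-b_i)\,dt\le U.
\qedhere
\]
\end{proof}

The discrete-time counterpart is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:scaled-discrete}
The following hold under either kind of feedback.
\begin{enumerate}
\item If the bound on payments permits $\alpha\bp$ for some $\alpha>b_n$, then some
$\bp$-scaled free-fall contract has expected revenue $UT\pm o(T)$ against every
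mean-based agent.
\item There is a mean-based agent against whom no principal using admissible
contracts, even an adaptive and randomized one, has expected revenue above
$UT+o(T)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In both continuous and discrete time, the free-fall contract of
Section~\ref{sec:linear} remains optimal when shares above $1$ are allowed. In
success/failure settings it is optimal among all dynamic contracts.
\end{corollary}

\begin{proof}
Take $\bp=\br$, so that all contracts in question are admissible. By the upper bounds
in Theorems~\ref{thm:scaled} and~\ref{thm:scaled-discrete}, it suffices to show
$U\le\Uopt$. Here~\eqref{eq:hj} reads
$\Util(\pi_{h,j})=(1-b_j)R_j+b_j\sum_{i=j+1}^h\Delta_i(1/b_i-1)$. This is negative if
$b_j>1$. Otherwise it is largest for $h=k$, where it equals $f(b_j)$
by~\eqref{eq:f}.
\end{proof}

\begin{remark}
Once shares may exceed $1$, the upper bound no longer holds against every mean-based
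agent. Let $n=2$ and $b_2<1$, and let the agent deterministically maximize
$\sigma_i^\ell$. The principal can offer a share $M>1$ whenever he is about to play
action $1$, and $0$ otherwise. She then earns $(1-b_2/M)R_2$ per round in the limit,
while $\Uopt=(1-b_2)R_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADR}
A.~Assos, Y.~Dagan, and N.~Rajaraman.
Computational intractability of strategizing against online learners.
In \emph{COLT}, pages 169--199, 2025.

\bibitem{ACFS}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire.
The nonstochastic multiarmed bandit problem.
\emph{SIAM Journal on Computing}, 32(1):48--77, 2002.

\bibitem{BMSW}
M.~Braverman, J.~Mao, J.~Schneider, and S.~M. Weinberg.
Selling to a no-regret buyer.
In \emph{EC}, pages 523--538, 2018.

\bibitem{DSS}
Y.~Deng, J.~Schneider, and B.~Sivan.
Strategizing against no-regret learners.
In \emph{NeurIPS}, pages 1577--1585, 2019.

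\bibitem{DRT}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen.
Simple versus optimal contracts.
In \emph{EC}, pages 369--387, 2019.

\bibitem{G}
G.~Guruganesh, Y.~Kolumbus, J.~Schneider, I.~Talgam-Cohen,
E.-V. Vlatakis-Gkaragkounis, J.~R. Wang, and S.~M. Weinberg.
Contracting with a learning agent.
In \emph{NeurIPS}, 2024. arXiv:2401.16198.

\bibitem{Hannan}
J.~Hannan.
Approximation to Bayes risk in repeated play.
In \emph{Contributions to the Theory of Games, Volume III}, pages 97--139, 1957.

\bibitem{KV}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3):291--307, 2005.

\bibitem{Overman}
W.~Overman.
Planning against learning in rank-1 games.
arXiv:2608.18067, 2026.

\bibitem{Riesz}
F.~Riesz.
Sur un th\'eor\`eme de maximum de MM.~Hardy et Littlewood.
\emph{Journal of the London Mathematical Society}, 7:10--13, 1932.

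\bibitem{SV}
Y.~Su and E.-V. Vlatakis-Gkaragkounis.
The complexity of strategizing against no-regret learners: Pure when it is easy,
hard even when mixed.
arXiv:2610.36261, 2026.

\bibitem{VZ}
Y.~Viossat and A.~Zapechelnyuk.
No-regret dynamics and fictitious play.
\emph{Journal of Economic Theory}, 148(2):825--842, 2013. arXiv:1207.0660.

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:scaled-discrete}}\label{app}

\textbf{Part 1.} If $U=0$, use the zero contract. Otherwise let $\pi_{h,j}$ attain
$U$, and choose a permitted scalar $\alpha\in(b_h,b_{h+1})$. Offer $\alpha\bp$ for a
fraction $b_j/\alpha$ of the rounds and zero afterwards. In the limit, the average
scalar at time $t$ is $\min\{\alpha,b_j/t\}$. For all but finitely many $t$ it has a
unique best response, which is the action played in $\pi_{h,j}$. The total payment is
again $b_jP_h$. As in Part~1 of Theorem~\ref{thm:discrete}, bounded convergence shows
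that the average revenue tends to $U$.

\medskip\noindent\textbf{Part 2.} Let $\alpha^\ell$ be the scalar of round $\ell$. It
is bounded, because payments are bounded and $\bp$ is not constant. By
Lemma~\ref{lem:weights}, it suffices to find a mean-based agent such that, against
every principal,
\begin{equation}\label{eq:goal}
\E\sum_{\ell:\,a^\ell\ge i}(\alpha^\ell-b_i)\ge-o(T)\qquad\text{for all }i\ge2.
\end{equation}

With full feedback, the agent learns $\alpha^\ell$ from~\eqref{eq:step-p}, so he knows
$Z_i^\ell=\sum_{s<\ell}(\alpha^s-b_i)$, which is nonincreasing in $i$. In round
$\ell$ he draws a fresh $\xi$ uniformly from $[0,\sqrt T]$. He plays the highest
$i\ge2$ with $Z_i^\ell>\xi$, or action $1$ if there is none. By~\eqref{eq:step-p},
this action maximizes $\sigma_i^\ell-\xi P_i$. It thus trails the leader by at most
$P_n\sqrt T$, and the agent is mean-based.

Let $\Phi(z)=\E\max\{z-\xi,0\}$. Then $\Phi\ge0$, $\Phi(0)=0$, and
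$\Phi'(z)=\Pr[\xi<z]$ is $T^{-1/2}$-Lipschitz. Given the past and the current
contract, the event $a^\ell\ge i$ has probability $\Phi'(Z_i^\ell)$. So the left side
of~\eqref{eq:goal} is
\[
\E\sum_\ell\Phi'(Z_i^\ell)\,(Z_i^{\ell+1}-Z_i^\ell)
\ \ge\ \E\Big[\Phi(Z_i^T)-\sum_\ell\frac{(Z_i^{\ell+1}-Z_i^\ell)^2}{2\sqrt T}\Big]
\ \ge\ -O(\sqrt T).
\]

With bandit feedback, the agent explores in each round with probability
$\theta=T^{-1/8}$, by playing action $1$ or $2$ with equal probability. On receiving
a payment $y$ he records $\hat\alpha^\ell=\pm2y/(\theta(P_2-P_1))$, with the plus sign
for action $2$. In the other rounds he records $\hat\alpha^\ell=0$ and follows the
rule above with $\hat Z_i^\ell=\sum_{s<\ell}(\hat\alpha^s-b_i)$ in place of
$Z_i^\ell$. Given the past and the current contract, $\hat\alpha^\ell$ has mean
$\alpha^\ell$, and it is bounded by $O(1/\theta)$. The same calculation, applied to
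$\hat Z_i$, now gives~\eqref{eq:goal} with error
$O(\sqrt T/\theta^2+\theta T)=o(T)$, where the second term accounts for exploration.
Finally, $\hat Z_i^\ell-Z_i^\ell$ is a martingale that does not depend on $i$ and has
variance $O(T/\theta^2)$. By Chebyshev's inequality, its absolute value in a given
round exceeds $T^{3/4}$ with probability $O(T^{-1/4})$. Hence, except with
probability $O(T^{-1/8})$, the action played trails the leader by $O(T^{3/4})$. So
this agent is mean-based as well. \qed

\end{document}
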